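# Evaporation/condensation transition and its rounding in the microcanonical Potts model for all $q\ge5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evaporation/condensation transition of the square-lattice Potts model at fixed energy is proved for every $q\ge5$, at both ends of the coexistence region. We determine the microcanonical entropy and temperature on the energy scale $L^{4/3}$, and show that a single Wulff droplet appears with condensation ratio $2/3$. We also obtain the finite-size rounding. In an energy window of width $L^{2/3}$, the probability of a droplet is a logistic function and the temperature follows a hyperbolic tangent. One constant fixes the height of the spinodal overshoot, the jump of the temperature and the width of the window.

## I. Introduction

A substance held at an energy between those of its two coexisting phases separates into domains. Near either end of this range, however, separation is not automatic. A small energy surplus can be spread over the majority phase at a quadratic cost, or stored in a droplet at a cost proportional to its boundary. In an $L\times L$ system the two costs are comparable when the surplus is of order $L^{4/3}$, and there a droplet appears abruptly.

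The phenomenological theory is due to Biskup, Chayes and Kotecký [1] and Binder [2]. The former authors proved it for the two-dimensional Ising model at fixed magnetization [3], together with a Gibbs–Thomson formula [4]. Nogawa, Watanabe and Ito [5] studied the energy-driven transition of the Potts model by Wang–Landau sampling. Their data for $q=21$ follow the theory with one fitted interface constant. For $q=8$ the jump is hardly visible even at $L=1024$, and they left the scaling of the rounding open. Later work on the Potts model [6,7] and on the rounding [8] is numerical or phenomenological. We know of no proof of this transition for the Potts model.

The Ising proof does not carry over. The two phases are not related by a spin symmetry, and there is no small parameter unless $q$ is large. Moreover, the temperature is a ratio of consecutive values of the density of states, which large deviation asymptotics do not determine.

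In this paper we prove the scaling laws of Ref. [5] for all $q\ge5$ and find the rounding function. The main inputs are the discontinuity theorem of Duminil-Copin *et al.* [9] and the Ashkin–Teller representation of the order–disorder interface [10–13]. The temperature is obtained from a variant of the broad histogram relation [14].

## II. Model

We consider the Potts model with integer $q\ge5$ on the $L\times L$ torus $\mathbb T$, with $N=L^2$ sites and energy
$$H=\sum_{\langle i,j\rangle}(1-\delta_{\sigma_i\sigma_j})=\sum_j h_j .$$
Here $h_j$ is the energy of the two bonds leading right and up from $j$. Let $g(E)$ be the number of configurations with $H=E$, and let $\langle\cdot\rangle_E$ be the uniform average over them. The microcanonical inverse temperature is
$$\beta_L(E)=\ln g(E+1)-\ln g(E).$$

At $\beta_c=\ln(1+\sqrt q)$ the ordered and disordered phases coexist, with energies per site $\varepsilon_-<\varepsilon_+$. The latent heat $\ell=\varepsilon_+-\varepsilon_-$ is known in closed form [15]. Let $\chi_\pm=\sum_j\mathrm{Cov}(h_0,h_j)$ in the two phases, so that $\beta_c^2\chi_\pm$ are the specific heats. We show below that $0<\chi_\pm<\infty$.

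The two ends are treated together. At the ordered end put $(\varsigma,\varepsilon,\chi)=(1,\varepsilon_-,\chi_-)$, and at the disordered end put $(\varsigma,\varepsilon,\chi)=(-1,\varepsilon_+,\chi_+)$. The corresponding phase is the *majority phase*. We use the variables
$$n=L^{2/3},\qquad x=\varsigma(E-\varepsilon N)/n^2 .$$
Thus $N=n^3$, and $x>0$ inside the coexistence region. For a set $A$ of sites, its energy surplus is $e(A)=\varsigma\sum_{j\in A}(h_j-\varepsilon)$.

The interface tension is the following norm $\nu$ on $\mathbb R^2$. It is the inverse correlation length of a single spin in the self-dual Ashkin–Teller model with two- and four-spin couplings
$$\coth 2J_2=(2+\sqrt q)^{1/2},\qquad e^{-2J_4}=\sinh 2J_2$$
(see Ref. [13]). Let $\mathrm{Per}\,F$ be the $\nu$-length of the boundary of $F$. Let $W$ be the centred Wulff shape of unit area, and put $w=\mathrm{Per}\,W$. Then $\mathrm{Per}\,F\ge w\sqrt{|F|}$, and near equality forces $F$ to be close in area to a translate of $\sqrt{|F|}\,W$ [16].

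## III. Method

Below, $c$ and $C$ denote positive constants that do not depend on $L$.

### A. random-cluster representation

Let $P$ be the Edwards–Sokal measure at $\beta_c$. Given the spins, each satisfied bond is open with probability $p=\sqrt q/(1+\sqrt q)$. Given the open bonds $\omega$, the clusters have independent uniform colours. We write
$$P(E)=P(H=E)=g(E)e^{-\beta_cE}/Z .$$

Let $\phi_G$ be the free random-cluster measure on a graph $G$, and $\phi$ its limit on $\mathbb Z^2$. We use the FKG inequality, comparison of boundary conditions, finite energy and the domain Markov property [17]. By Ref. [9], the bond density $\rho$ of $\phi$ is less than $1/2$, and the cluster of the origin satisfies
$$\phi(\mathrm{diam}\,\mathcal C_0\ge d)\le e^{-cd}.\tag{1}$$
The wired measure is dual to $\phi$, so $\varepsilon_+=2-2\rho/p$ and $\varepsilon_-=2-2(1-\rho)/p$. The usual monotone coupling and (1) give:

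**(M)** On a set $A$ at distance $d$ from the complement of $D\subset\mathbb Z^2$, the measures $\phi_D$ and $\phi$ differ by at most $C|A|e^{-cd}$ in total variation.

Put $\xi=\omega$ at the disordered end, and let $\xi$ be the dual configuration $\omega^*$ at the ordered end. In both cases the majority phase is described by $\xi\sim\phi$. By Euler's formula, the law of $\omega^*$ has a density between $1/q$ and $q$ with respect to the random-cluster measure of the dual torus. Let $\tilde P$ be the measure under which $\xi$ has exactly the law $\phi_{\mathbb T}$, with colours assigned to $\omega$ as before. Then $P/q\le\tilde P\le qP$.

### B. six-vertex and Ashkin–Teller representations

Let $2\cosh\mu=\sqrt q$. The Baxter–Kelland–Wu coupling [10], in its infinite-volume form [11], attaches heights to $\omega\sim\phi$. The infinite dual cluster has height 1. Every other primal or dual cluster is, independently, one unit lower than the cluster surrounding it with probability $e^\mu/\sqrt q$, and one unit higher otherwise. This gives the flat, ergodic state of the six-vertex model with weights $1,1,2\cosh(\mu/2)$.

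Give a site the sign $+$ if its height is 0 or 1 modulo 4, and $-$ otherwise. Call the signs $\tau$ on $\mathbb Z^2$ and $\tau'$ on the dual lattice. For a bond $b$, let $D_b$ and $D'_b$ indicate that $\tau$ differs at the ends of $b$ and that $\tau'$ differs at the ends of $b^*$. They are never both 1. We use four known properties.

**(S1)** The sign $\tau$ is constant on clusters of $\omega$. Given $\omega$, the event $\tau_0=-1$ has probability at least $e^{-\mu}/\sqrt q$. This is immediate from the construction.

**(S2)** Given the signs, the bonds of $\omega$ are independent [10,11], and $b$ is open with probability
$$\tfrac12+\tfrac12(D'_b-D_b)-\tfrac12\tanh(\mu/2)\,(1-D_b-D'_b)\,\tau\tau' .\tag{2}$$
The signs in the last term are those at the ends of $b$ and $b^*$.

**(S3)** Expand the vertex weight as
$$(1-D_b)+(1-D_b')+\big(2\cosh\tfrac\mu2-2\big)(1-D_b)(1-D'_b).$$
Put $b\in\alpha$ for the first and third terms, and $b^*\in\alpha'$ for the second and third. Given $(\alpha,\alpha')$, the signs are $+$ on the two infinite clusters and are independent and fair on the finite clusters. If $\eta,\eta'$ are the duals of $\alpha,\alpha'$, then $(\eta',\alpha)$ is the Ashkin–Teller random-cluster measure at the couplings of Sec. II [11,18].

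**(S4)** This measure is unique [12,13], hence invariant under lattice symmetries and under exchange of $\alpha$ and $\alpha'$. The configuration $\eta$ satisfies the FKG inequality. It connects $i$ to $j$ with probability at most $e^{-\nu(j-i)}$, and this exponential rate is exact. The measure is exponentially ratio mixing [13]: if events $A,A'$ depend on finite bond sets $F,F'$, then
$$\left|\frac{\Pr(A\cap A')}{\Pr(A)\Pr(A')}-1\right|\le C\sum_{b\in F,\,b'\in F'}e^{-c\,\mathrm{dist}(b,b')}$$
whenever the right side is less than 1.

### C. temperature from single-spin moves

Let $N_\uparrow$ and $N_\downarrow$ count the single-spin changes that raise and lower $H$ by exactly one. Put
$$Y=N_\uparrow-e^{\beta_c}N_\downarrow=\sum_jy_j,$$
where $y_j$ is the contribution of the moves at $j$. Condition on all spins except $\sigma_j$. An upward move $k\to k'$ multiplies the probability of the colour by $e^{-\beta_c}$. Hence, for any function $F$ of $\sigma_j$, the conditional mean of $y_jF$ is
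$$\sum_{k\to k'}\Pr(k)\,[F(k)-F(k')].$$
Taking $F=1$ shows that $y_j$ is conditionally centred. Taking for $F$ the energy of the four bonds at $j$ gives, in the majority phase,
$$\sum_j\mathrm{Cov}(y_0,h_j)=-\gamma .\tag{3}$$
Here $\gamma>0$ is the mean number of upward moves at a site. The covariances are summable (Lemma 6), so (3) and the Cauchy–Schwarz inequality give $\chi>0$.

Split the torus into boundedly many sets of non-adjacent sites. Hoeffding's inequality on each of them gives, for $Y(A)=\sum_{j\in A}y_j$,
$$P(|Y(A)|\ge t)\le Ce^{-ct^2/|A|}.\tag{4}$$
By finite energy, $N_\uparrow,N_\downarrow\ge c_0N$ for some $c_0>0$, except with probability $e^{-cN}$. Define $R=Y/(e^{\beta_c}N_\downarrow)$ when these bounds hold, and $R=0$ otherwise. Note that $R$ is bounded.

**Lemma 1.** Suppose $P(E)\ge e^{-Kn}$ with $K$ fixed. Let $\mathcal A$ be a set of spin configurations, and $\partial\mathcal A$ the set of configurations from which one move enters or leaves $\mathcal A$. Then
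$$\frac{P(H=E+1,\ \mathcal A)}{P(E)}=\big\langle 1_{\mathcal A}(1+R)\big\rangle_E+O\big(N^{-1}+\langle1_{\partial\mathcal A}\rangle_E\big).\tag{5}$$
Moreover $|P(E\pm1)/P(E)-1|\le C_K/n$.

*Proof.* Let each $\sigma'\in\mathcal A$ of energy $E+1$ share its probability equally among its $N_\downarrow(\sigma')$ predecessors. One move changes $N_\downarrow$ by $O(1)$. So a configuration $\sigma\in\mathcal A\setminus\partial\mathcal A$ of energy $E$ with $N_\uparrow,N_\downarrow\ge c_0N$ receives
$$P(\sigma)\,e^{-\beta_c}\frac{N_\uparrow}{N_\downarrow+O(1)}=P(\sigma)\,[1+R+O(1/N)] .$$
If $\sigma\in\partial\mathcal A$ satisfies the same bounds, it receives $O(P(\sigma))$. Configurations violating the bounds account for $O(Ne^{-cN})$ in total. This proves (5).

By (4) and $P(E)\ge e^{-Kn}$ we have $\langle|Y|\rangle_E\le C_Kn^2$, so $\langle|R|\rangle_E\le C_K/n$. Taking for $\mathcal A$ the set of all configurations gives the bound for $E+1$. The bound for $E-1$ follows by exchanging upward and downward moves. ∎

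## IV. Results

The results are expressed through the variational problem of Ref. [1],
$$I(x)=\min_{u\ge0}\Big[w\sqrt{u/\ell}+\frac{(x-u)^2}{2\chi}\Big].\tag{6}$$
For $x>0$ and $u=\lambda x$, the bracket equals
$$w\sqrt{x/\ell}\,\big[\sqrt\lambda+\Delta(1-\lambda)^2\big],\qquad \Delta=\frac{\sqrt\ell\,x^{3/2}}{2\chi w}.$$
Put
$$\kappa=\Big(\frac{w^2}{\chi\ell}\Big)^{1/3},\qquad x_c=\tfrac32\chi\kappa ,$$
so that $x=x_c$ corresponds to $\Delta=\frac12(3/2)^{3/2}$. By Refs. [1,3], the minimizers are as follows:

- For $x<x_c$, only $u=0$.
- For $x>x_c$, only $u=\lambda(x)x$, where $\lambda(x)$ is the largest root of $4\Delta\sqrt\lambda(1-\lambda)=1$.
- For $x=x_c$, both of these, with $\lambda(x_c)=2/3$.

We set $\lambda(x)=2/3$ for $x<x_c$. The function $I$ is continuous, and strictly increasing for $x\ge0$. The theorems below are proved in the Appendices.

### A. temperature as a function of energy

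**Theorem 1.** Fix $q\ge5$, either end of the coexistence region, and $X>x_c$. There are integers $E_L^*=\varepsilon N+\varsigma(x_c+o(1))L^{4/3}$ such that, with
$$\pi_L(E)=\frac1{1+\exp[-\kappa\varsigma(E-E_L^*)/L^{2/3}]},$$
the following hold as $L\to\infty$, uniformly over integers $E$ with $|x|\le X$:
$$\ln g(E)=\ln Z+\beta_cE-L^{2/3}\,[I(x)+o(1)],\tag{7}$$
$$\varsigma L^{2/3}\,[\beta_c-\beta_L(E)]=\frac x\chi\,\big[1-\lambda(x)\pi_L(E)\big]+o(1).\tag{8}$$

Equation (8) holds at each individual energy, without smoothing. It has three consequences.

*Scaling function.* The function sought in Ref. [5] is $x/\chi$ for $x<x_c$. For $x>x_c$ it is
$$\frac{(1-\lambda(x))x}\chi=\frac w{2\sqrt{\ell\lambda(x)x}},$$
which decreases in $x$. At $x_c$ it drops from $3\kappa/2$ to $\kappa/2$.

*Spinodal point.* On $0\le x\le X$, the largest value of $\varsigma[\beta_c-\beta_L(E)]$ is $(\frac32\kappa+o(1))L^{-2/3}$. It is attained at $x=x_c+o(1)$.

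*Rounding.* For $E-E_L^*=o(L^{4/3})$,
$$\varsigma L^{2/3}\,[\beta_c-\beta_L(E)]=\kappa\Big[1-\frac12\tanh\frac{\kappa\varsigma(E-E_L^*)}{2L^{2/3}}\Big]+o(1).\tag{9}$$
The width $L^{2/3}$ agrees with the heuristic estimates of Refs. [2,8]. Once the spinodal height and the centre are known, the curve has no free parameter.

### B. size and shape of the droplet

We detect the droplet as in Ref. [5]. Cut each side of the torus into $\lfloor\sqrt L\rfloor$ nearly equal intervals, and call the resulting rectangles *cells*. A cell $Q$ is a *minority cell* if $e(Q)>\ell|Q|/2$, that is, if its energy density lies beyond $(\varepsilon_++\varepsilon_-)/2$. Let $M$ be the union of the minority cells.

**Theorem 2.** In the microcanonical ensemble, uniformly for $|x|\le X$:

1. With probability $1-\pi_L(E)+o(1)$, the area of $M$ is $o(L^{4/3})$.
2. With probability $\pi_L(E)+o(1)$, the set $M$ differs by an area $o(L^{4/3})$ from a translate of $L^{2/3}\sqrt{\lambda(x)x/\ell}\;W$.

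The condensation ratio $\ell|M|/|E-\varepsilon N|$ therefore converges to $0$ for $0<x<x_c$ and to $\lambda(x)$ for $x>x_c$. Inside the rounding window it is asymptotically $0$ or $2/3$, with logistic weights. The constant $\tau_W$ fitted in Ref. [5] is $w/\beta_c$. For $x>x_c$, the two theorems give the Gibbs–Thomson law $|\beta_L-\beta_c|\sim w/(2\ell\sqrt{|M|})$.

## V. Conclusion

We have proved the evaporation/condensation transition of the microcanonical Potts model for every $q\ge5$, and determined its finite-size rounding. In particular, the temperature does jump for $q=8$, and the smooth curves of Ref. [5] at that value are a finite-size effect.

We give no rate for the error terms, and the centre $E_L^*$ is located only up to $o(L^{4/3})$. Finding it within the width of the window would require subleading terms of the droplet free energy. The argument is restricted to two dimensions and to energies within $O(L^{4/3})$ of the two ends.

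## Appendix A: surface cost of a droplet

Distances are in the maximum norm, and $A^{+r}$ is the $r$-neighbourhood of $A$. For a finite cluster $\mathcal C$ in the plane, define the increasing function
$$m(\mathcal C)=\inf\big\{\mathrm{Per}\,F:\ |\mathcal C^{+2\sqrt L}\setminus F|\le n^{15/8}\big\}.$$
The next lemma is in the spirit of Alexander's estimate for circuits in subcritical models [19].

**Lemma 2.** For fixed $K$ and $0<t\le Kn$,
$$\phi(m(\mathcal C_0)\ge t)\le\exp(-t+C_Kn^{9/10}).$$

*Proof.* By (S1) we may impose $\tau_0=-1$ at the price of a constant factor. Then $\mathcal C_0$ lies in a connected set of minus sites. This set is finite, because the infinite cluster of $\alpha$ surrounds every bounded region. Its outer boundary is a simple circuit $\Gamma$ of $\eta$, because bonds of $\alpha$ join equal signs. Let $\Omega$ be the interior of $\Gamma$. Since $m(\mathcal C_0)>0$, the diameter of $\Gamma$ is at least $n^{9/10}$. Put $r_i=n^{i/10}$ for $i=1,\dots,4$. Constants may depend on $K$.

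*Length of $\Gamma$.* Tile the plane by boxes of side $r_1$. The boxes met by $\Gamma$ form a connected set around the origin, and there are at most $C^k$ such sets of $k$ boxes. A fixed fraction of these boxes are $5r_1$ apart, and from each an $\eta$-path leads to distance $r_1$. By (S4), the probability that $\Gamma$ meets $k$ boxes is at most $e^{-ckr_1}$. Discarding an event of probability $e^{-Kn}$, we may assume that $\Gamma$ meets $O(n/r_1)$ boxes.

*Projections.* Let $Q_z=z+[0,r_4]^2$ and $f(z)=|\Omega\cap Q_z|/r_4^2$. For $0<u<1$, the set $\{f>u\}$ contains all points of $\mathcal C_0^{+2\sqrt L}$ farther than $3\sqrt L$ from $\Gamma$. The other points have area $O(n^{7/4})$. Hence $\mathrm{Per}\{f>u\}\ge t$, and the coarea formula gives $\int\nu(\nabla f^\perp)\ge t$.

For $Q=Q_z$, choose a linear form $\zeta_Q$ of dual norm one with $\zeta_Q(\nabla f^\perp)=\nu(\nabla f^\perp)$ at $z$. Then
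$$r_4^2\,\nu(\nabla f(z)^\perp)=\Big|\oint_{\partial Q}1_\Omega\,d\zeta_Q\Big|\le|\zeta_Q(\Gamma\cap Q)| ,$$
where the right side is the length of the projection. Indeed, the two ends of a chord $\{\zeta_Q=\text{const}\}$ contribute with opposite signs, and they cancel unless the chord meets $\Gamma$. So the mean of $\sum_Q|\zeta_Q(\Gamma\cap Q)|$ over the translates of a grid of mesh $r_4$ is at least $t$.

*Separated paths.* We discard parts of $\Gamma$ in three stages. Each lowers this sum by $O(n^{9/10})$.

1. Discard the points within $2r_3$ of the grid lines. On average a fraction $O(r_3/r_4)$ of the boxes of $\Gamma$ contain such points, and each box has a projection of length $O(r_1)$. Fix a translate for which the remaining sum is at least $t-O(n^{9/10})$. Remove a margin of width $3r_1$ from each $Q$. The components of $\Gamma$ in what is left that contain an undiscarded point are called *arcs*. Each has diameter at least $r_3$.

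2. Discard the arcs whose projection is shorter than $r_2$. In each $Q$ take a maximal family of such arcs with projections $r_2$ apart. The chosen arcs share no box and each meets at least $r_3/2r_1$ boxes, so there are $O(n/r_3)$ of them in all. By maximality, the discarded projections cover a total length $O(nr_2/r_3)$.

3. In each $Q$ keep a minimal family of the remaining arcs with the same union of projections. No point lies in three of these projections, and the unions have total length $O(n)$. So $O(n/r_2)$ arcs are kept. Replace them by subpaths whose projections are $Cr_1$ apart and are spanned, up to $O(1)$, by their endpoints. This loses $O(nr_1/r_2)$.

We obtain $k=O(n^{4/5})$ subpaths of $\Gamma$ at mutual distance at least $5r_1$. Their endpoints satisfy
$$\sum_l\nu(j_l-i_l)\ge t-O(n^{9/10}).$$

*Union bound.* Record the endpoints of each path and the set of boxes it meets. These sets are connected and contain $O(n/r_1)$ boxes in all, so there are $\exp O(n^{9/10})$ records. For a given record, the $k$ connections occur in regions at least $3r_1$ apart. By (S4) their joint probability is at most $2^k\prod_le^{-\nu(j_l-i_l)}$. ∎

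**Lemma 3.** For $\delta>0$ and large $t$, with $\phi$-probability at least $e^{-(w+\delta)t}$, a fraction at least $1-\rho-\delta$ of the bonds in $tW$ is open.

*Proof.* For small $\epsilon$, take a polygon surrounding $(1+3\epsilon)W$ with $\nu$-length at most $w+\delta/3$. Dilate it by $t$ and cut it into segments of large bounded length. The ends of a segment $v$ are joined by $\eta$ within a bounded distance with probability at least $e^{-(1+\epsilon)\nu(v)}$. Let $O$ be the event that a circuit of $\eta$ in $2tW$ surrounds $(1+2\epsilon)tW$. By FKG, $\Pr(O)\ge4e^{-(w+\delta)t}$.

Let $G$ be the event that every cluster of $\eta$ or $\eta'$ coming within distance 2 of $tW$ has diameter at most $\sqrt t$. On $G$, these clusters determine how $tW$ is divided among the clusters of $\alpha$ and $\alpha'$. They enclose all of these except one cluster of $\alpha$ and one of $\alpha'$, the *main* clusters.

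Give the main clusters the signs $(-,+)$, give the others fair signs, and sample bonds by (2). Let $\psi$ be the resulting probability that the bond density in $tW$ is at least $1-\rho-\delta$, and put $\psi=0$ off $G$. Then $\psi$ depends only on $(\alpha,\alpha')$ in $(1+\epsilon)tW$.

With probability tending to one, $G$ holds and the main clusters are infinite. The experiment defining $\psi$ then amounts to reversing $\tau$ everywhere. In (2), the second term has mean zero by (S4), and the third changes sign under this reversal. So the mean density changes from $\rho$ to $1-\rho$. By the ergodic theorem, $\psi\to1$ in probability. By ratio mixing the same holds conditionally on $O$.

On $O\cap G$ the main cluster of $\alpha$ is finite, so its sign is fair. The two main signs are thus opposite with probability $1/2$. Since (2) is unchanged when all signs are reversed, the required density occurs with conditional probability at least $\psi/2$. ∎

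## Appendix B: estimates on the torus

From now on, clusters are those of $\xi$. Put $s=\lceil(\ln L)^2\rceil$. A cluster is *large* if its diameter is at least $s$, and *giant* if its diameter is at least $n/\ln L$. Let $\mathcal N$ be the event that all clusters have diameter at most $L/4$. Let $\mathcal N_K\subset\mathcal N$ be the event that the diameters $d_i$ of the large clusters also satisfy $\sum d_i\le Kn$. On $\mathcal N_K$ define
$$\mathfrak m=\frac1n\sum_{\text{giants}}m(\mathcal C_i).$$

**Lemma 4.** Let $G$ be a subgraph of $\mathbb T$ and $\mathcal P$ an increasing, translation-invariant property of clusters. Then
$$\phi_G(\mathcal C_j\in\mathcal P,\ \mathcal C_j\subset\{j\}^{+L/4})\le\phi(\mathcal C_0\in\mathcal P).$$
Consequently, with $c$ independent of $K$,
$$\tilde P(\mathcal N\setminus\mathcal N_K)\le e^{-cKn},\qquad \tilde P(\mathcal N_K,\ \mathfrak m\ge t)\le e^{-tn+o(n)} .\tag{10}$$

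*Proof.* Let $G'$ be the part of $G$ within distance $L/4+1$ of $j$. It is a subgraph of $\mathbb Z^2$. For a set $A\subset\{j\}^{+L/4}$, the probability that all bonds leaving $A$ are closed is no larger under $\phi_G$ than under $\phi_{G'}$. Given this event, the two laws on $A$ agree. Summing over the possible clusters and using that $\phi$ dominates $\phi_{G'}$ proves the first claim.

After one cluster is revealed, the rest is again of the form $\phi_G$. So the bound multiplies over distinct clusters. Sum (1) over the roots and diameters of the large clusters, and use $Ne^{-cs/2}\to0$. This gives the first part of (10).

On $\mathcal N_K$ there are at most $K\ln L$ giants, each with $m=O(n)$. Their roots and the integer parts of their $m$ can be chosen in $e^{o(n)}$ ways. Lemma 2 now gives the second part. ∎

Let $\xi(A)$ count the open $\xi$-bonds among the $2|A|$ bonds attached to the sites of $A$, or among their duals.

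**Lemma 5.** Under $\tilde P$, for fixed $\delta$ and $X$ and large $L$:

(a) With probability at least $1-e^{-cL}$, every cell $Q$ satisfies
$$\Big|e(Q)-\frac{\xi(Q)-2\rho|Q|}p\Big|\le\delta|Q|,\qquad-\delta\le\frac{e(Q)}{|Q|}\le\ell+\delta,\qquad|Y(Q)|\le\delta|Q| .$$

(b) With probability at least $c$, there is no large cluster.

(c) The probability that $|H-\varepsilon N|\le Xn^2$ and $\mathcal N$ fails is at most $e^{-cL}$.

*Proof.* (a) Under $P$, the number of open bonds of $\omega$ in $Q$ is binomial given the spins. This gives the first bound. Next, $\xi$ lies stochastically between products of free and of wired measures on disjoint boxes of large fixed size. Their densities tend to $\rho$ and $1-\rho$, and $\ell=2(1-2\rho)/p$. Hoeffding's inequality then gives the second bound. The third is (4).

(b) By planar duality and the bounded density in Sec. III A, $\xi^*$ crosses a square of side about $L/100$ with probability at least $c$. The periodic extension of $\xi^*$ is positively associated and has all symmetries of $\mathbb Z^2$. For such measures, Köhler-Schindler and Tassion [20] bound the probability of a long crossing of a rectangle from below in terms of that of a short crossing, uniformly in the scale.

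By FKG, with probability at least $c$, each of boundedly many small squares covering $\mathbb T$ is therefore surrounded by a nearby circuit of $\xi^*$. This implies $\mathcal N$. By Lemma 4, the probability that $\mathcal N$ holds and some cluster is large is at most $Ne^{-cs}$.

(c) We use a minimal-section argument, as in Ref. [21]. Mark a site if it is connected to distance $r$, where $r$ is fixed so that this has $\phi$-probability at most $\delta$. The number of open bonds in $\{j\}^{+r}$, minus the indicator that $j$ is marked, is an increasing local function. By comparison with free boxes, its spatial average is at least its $\phi$-mean minus $\delta$, except with probability $e^{-cN}$. By (a), the energy constraint makes the bond density arbitrarily close to $\rho$. So at most $3\delta N$ sites are marked, except with probability $e^{-cL}$.

Suppose now that the cluster of $j$ reaches beyond distance $L/4$. Some square centred at $j$, of radius between $L/8$ and $L/5$, has at most $C\delta L$ marked sites on its boundary. Close all bonds at these sites. The cluster of $j$ then lies inside the square and has diameter at least $L/9$. By Lemma 4, this has probability at most $Ne^{-cL/9}$, with $c$ from (1). The change of weight and the number of preimages cost a factor $e^{\delta'L}$, where $\delta'\to0$ as $\delta\to0$. Choosing $\delta$ small proves (c). ∎

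**Lemma 6.** Let $f$ be a colour-symmetric function of the spins at a site and its neighbours, with mean zero in the majority phase. Its translates $f_j$ have exponentially decaying covariances in that phase. Put $\chi_f=\sum_j\mathrm{Cov}(f_0,f_j)$.

Fix a set $B$ of sites, possibly empty. Let $\mathcal G$ be generated by the clusters that are large or come within distance 2 of $B$. Let $S$ be a $\mathcal G$-measurable set at distance at least $s^3$ from $B$ and from all large clusters. Then, for fixed $\theta$ and uniformly in these data,
$$\ln\tilde{\mathbb E}\Big[\exp\Big(\frac\theta n\sum_{j\in S}f_j\Big)\,\Big|\,\mathcal G\Big]\le C\theta^2\frac{|S|}{n^2}+o(n).$$
If $|S|=N-o(N)$, the left side equals $\frac12\theta^2\chi_fn+o(n)$.

*Proof.* Cut each side of $\mathbb T$ alternately into long intervals, of length between $s^2$ and $2s^2$, and short intervals of length $20s$. This gives four families of rectangles, and within a family the rectangles are $20s$ apart. For a rectangle $A$ meeting $S$, put $X_A=\sum_{j\in A\cap S}f_j$. We make two observations about one family.

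First, no cluster near $A$ is large. The clusters meeting $A^{+2}$ determine how $A^{+1}$ is divided among the clusters of $\omega$, and at most one of the latter has diameter $s$ or more. By colour symmetry, its colour does not affect the law of $X_A$. Hence, given $\xi$, the $X_A$ are independent, and the law of each is determined by $\xi$ in $A^{+2s}$.

Second, condition on $\mathcal G$ and on all clusters meeting the complement of $A^{+5s}$. This fixes the conditional laws of the other $X_{A'}$. What remains is $\phi_D$ conditioned to have no large cluster, for some $D$ with $A^{+3s}\subset D\subset A^{+5s}$. By (1) and (M), its restriction to $A^{+2s}$ is within $O(Ne^{-cs})$ of $\phi$.

The same two observations under $\phi$, with $s$ replaced by a small multiple of $|j|$, prove the decay of covariances. On the torus they show that the conditional moment generating function of the family is
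$$\prod_A\Big[\big\langle e^{\theta X_A/n}\big\rangle+O(Ne^{-cs})\Big],$$
where $\langle\cdot\rangle$ is the majority phase. Since $|X_A|/n\to0$ uniformly, its logarithm is
$$(1+o(1))\frac{\theta^2}{2n^2}\sum_A\langle X_A^2\rangle+o(1).$$

Summability of the covariances gives $\langle X_A^2\rangle\le C|A\cap S|$. Hölder's inequality over the four families proves the first claim.

If $|S|=N-o(N)$, then $\sum_A\langle X_A^2\rangle$ is $\chi_fN+o(N)$ for the family of long-by-long rectangles, and $o(N)$ for the other three. Apply Hölder's inequality, with the exponent of the main family close to one, to "total = main + rest" and to "main = total − rest". This proves the second claim. ∎

## Appendix C: proof of Theorems 1 and 2

Call an event *negligible* if its probability is at most $e^{-K'n}$ for every $K'$, once $L$ is large. Put $\hat x=e(\mathbb T)/n^2$. We take $K$ so large that the first probability in (10) is exponentially smaller than $\exp(-n\max_{|x|\le X+1}I)$. Uniformity in $x$ follows by working along sequences on which $x$ converges.

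**Step 1: upper bound.** Work on $\mathcal N_K$. Let $U$ be the union of the cells within distance $s^3$ of a giant. Let $S$ consist of the sites outside $U$ at distance at least $s^3$ from all large clusters. Then $|U|=O(n^2)$. The sites in neither set lie near large clusters that are not giant, so their number is at most
$$C\sum_{\text{non-giants}}(d_i+s^3)^2\le CK\Big(\frac{n^2}{\ln L}+s^6n\Big)=o(n^2).$$
Define
$$a=\frac{|U|}{n^2},\qquad u=\frac{e(U)}{n^2},\qquad z=\frac{e(S)}{n^2},\qquad v=\frac{Y(S)}{n^2}+\frac{\varsigma\gamma}\chi z .$$
By Lemma 5(a), the following relations hold up to an arbitrarily small fixed error, outside a negligible event:
$$\hat x=u+z,\qquad0\le u\le\ell a,\qquad\frac Y{n^2}=v-\frac{\varsigma\gamma}\chi z,\qquad w\sqrt a\le\mathfrak m .\tag{11}$$
For the last one, choose nearly optimal sets $F_i$ in the definition of $m(\mathcal C_i)$. They cover $U$ up to an area $o(n^2)$, and each obeys the Wulff inequality.

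By (3), the local observables summed in $z$ and $v$ have zero total covariance. Apply Lemma 6 with $B=\emptyset$ to their linear combinations, and combine Chernoff's bound with (10). Since $\mathfrak m$ is $\mathcal G$-measurable, the triple $(\mathfrak m,z,v)$ obeys on $\mathcal N_K$ a large deviation upper bound with speed $n$ and rate
$$\mathfrak m+\frac{z^2}{2\chi}+cv^2 .\tag{12}$$
Under the constraints (11), this rate is at least $I(\hat x)$. With Lemma 5(c) and (10), we obtain the upper bound in (7).

**Step 2: lower bound for an interval.** We claim that, for every $\delta>0$ and large $L$,
$$\tilde P(|\hat x-x|\le\delta)\ge e^{-n(I(x)+\delta)} .\tag{13}$$
For $x\le x_c$, condition on the absence of large clusters, which costs a constant by Lemma 5(b). Lemma 6 with $S=\mathbb T$ and the Gärtner–Ellis theorem give (13).

For $x>x_c$, put $u_0=\lambda(x)x$ and $z_0=x-u_0$. Let $B$ be the union of the cells contained in $n\sqrt{u_0/\ell}\,W$. Reveal the clusters that meet the complement of the box of radius $L/10$ about the origin. With probability at least $c$, none is large. In that case $\mathcal N$ holds, and by (M) the law near $B$ is within $e^{-cL}$ of $\phi$. By Lemma 3 and (10), for small $\delta'$ the $\mathcal G$-measurable event
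$$\mathcal N_K\cap\{\xi(B)\ge2(1-\rho-\delta')|B|\}$$
has probability at least $\exp[-n(w\sqrt{u_0/\ell}+\delta')]$.

Remove $B^{+s^3}$ from $S$. Given $\mathcal G$ and this event, Lemma 6 and the Gärtner–Ellis theorem show that $e(S)\ge(z_0-\delta')n^2$ with probability at least $\exp[-n(z_0^2/2\chi+\delta')]$. By Lemma 5(a), outside a negligible event,
$$e(B)\ge(u_0-C\delta')n^2,\qquad e(U\setminus B)\ge-\delta'n^2 .$$
Only $o(n^2)$ sites remain. Therefore
$$\tilde P(\mathcal N_K,\ \hat x\ge x-C\delta')\ge e^{-n(I(x)+3\delta')} .$$
Since $I$ is strictly increasing, Step 1 shows that $\hat x>x+\delta$ accounts for a vanishing part of this probability when $\delta'$ is small. This proves (13).

**Step 3: lower bound at each energy.** By (13), some $E'$ with $|E'-E|\le\delta n^2$ has $P(E')\ge e^{-n(I(x)+2\delta)}$. Move from $E'$ to $E$ in unit steps. By Lemma 1, each step changes $\ln P$ by at most $C/n$, as long as $\ln P\ge-n(I(x)+1)$. For small $\delta$ this condition persists. Hence $\ln P(E)\ge-n(I(x)+C\delta)$, which completes the proof of (7).

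**Step 4: configurations at fixed energy.** Divide the bound (12) by $P(E)$. For every $\delta>0$, with probability at least $1-e^{-c_\delta n}$ given $H=E$, the vector $(\mathfrak m,a,u,z,v)$ is within $\delta$ of
$$\big(w\sqrt{u_*/\ell},\ u_*/\ell,\ u_*,\ x-u_*,\ 0\big).$$
Here one of two alternatives holds:

- *evaporated:* $u_*=0$ and $x\le x_c+\delta$;
- *condensed:* $u_*=\lambda(x)x$ and $x\ge x_c-\delta$.

We next compare $M$ with $U$. Each cell in $U$ has $e(Q)\le(\ell+\delta)|Q|$, while $e(U)\ge\ell|U|-C\delta n^2$. So $|U\setminus M|\le C\delta n^2$.

If $|M\setminus U|\ge\delta n^2$, then some union $M'$ of cells, with area between $\delta n^2$ and $2\delta n^2$, has $e(M'\cap S)\ge\ell\delta n^2/3$. For fixed $M'$, the first part of Lemma 6 bounds the probability of this by $\exp(-\theta\ell\delta n/3+o(n))$ for every $\theta>0$. Since $M'$ has $O(L^{1/3})$ cells, there are $e^{o(n)}$ choices. The event is therefore negligible, and $M$ differs from $U$ by an area $O(\delta n^2)$.

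In the condensed case, the sets $F_i$ cover almost all of $U$, and their total perimeter is close to $w\sqrt{|U|}$. By the Wulff inequality and strict concavity of the square root, one $F_i$ carries almost all the area and nearly minimizes the perimeter. By stability [16], this set, and hence $U$ and $M$, are close to a translate of $n\sqrt{u_*/\ell}\,W$.

Finally, Lemma 6 shows that $e^{\beta_c}N_\downarrow/N$ is within $\delta$ of $\gamma$, outside a negligible event. Together with (11), this gives
$$R=-\varsigma\,\frac{x-u_*+O(\delta)}{\chi n}\tag{14}$$
in both alternatives.

**Step 5: temperature and crossover.** Let $\mathcal A=\{|M|>x_cn^2/3\ell\}$ and $\pi(E)=\langle1_{\mathcal A}\rangle_E$. The threshold is half the area of the smallest droplet, so $\mathcal A$ separates the two alternatives. One move changes $|M|$ by $O(L)$, so $\langle1_{\partial\mathcal A}\rangle_E\le e^{-cn}$. Insert (14) into (5). Writing $\pi=\pi(E)$ and $\lambda=\lambda(x)$, we get
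$$\frac{P(H=E+1,\ \mathcal A)}{P(E)}=\pi\Big[1-\varsigma\frac{(1-\lambda)x+o(1)}{\chi n}\Big]+O(N^{-1}),$$
$$\frac{P(H=E+1,\ \mathcal A^c)}{P(E)}=(1-\pi)\Big[1-\varsigma\frac{x+o(1)}{\chi n}\Big]+O(N^{-1}).$$
Their sum is $\exp[\beta_L(E)-\beta_c]$. This proves (8) with $\pi$ in place of $\pi_L$. Dividing the first line by the sum gives
$$\pi(E+1)-\pi(E)=\varsigma\,\pi(1-\pi)\,\frac{\lambda x+o(1)}{\chi n}+O(N^{-1}).\tag{15}$$

Starting from $x=0$ and increasing $x$, let $E_L^*$ be the first energy with $\pi\ge1/2$. By Step 4 its value of $x$ tends to $x_c$, and by (15), $\pi(E_L^*)=1/2+O(1/n)$.

At $x_c$ we have $\lambda x/\chi=\kappa$. In the variable $t=\varsigma(E-E_L^*)/n$, equation (15) is therefore a discretization of $d\pi/dt=\kappa\pi(1-\pi)$, with step $1/n$ and error $o(1/n)$ per step. So $\pi-\pi_L\to0$ uniformly for bounded $t$.

For $x\ge x_c/2$, equation (15) also shows that $\pi$ increases with $x$, up to a total error $O(n^2/N)=o(1)$. For $x\le x_c/2$, both $\pi$ and $\pi_L$ tend to zero. Hence $\pi-\pi_L\to0$ uniformly on $|x|\le X$. This proves (8) and, with Step 4, Theorem 2. ∎
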